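\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\fo}{\mathcal O^+}
\newcommand{\hd}{\mathbf h}
\newcommand{\dimLM}{\dim_{\mathrm{LM}}}
\newcommand{\dimUM}{\dim_{\mathrm{UM}}}
\newcommand{\dimM}{\dim_{\mathrm M}}
\newcommand{\dimLH}{\dim_{\mathrm{LH}}}
\newcommand{\dimDH}{\dim_{\mathrm{DH}}}

\title{Mass dimensions of self-affine sets in $\Z^d$}
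\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all mass dimensions of sets generated by finitely many expanding affine maps of $\Z^d$, $d\ge2$. A number in $[0,d]$ is the mass dimension of such a set if and only if it is the limit of a computable sequence of rationals. The lower and upper mass dimensions are exactly the lower and upper limits of such sequences. We also determine which pairs of lower and upper dimensions occur as $d$ varies. In particular, the mass dimension need not exist, even for a non-overlapping, strongly irreducible invariant set in $\Z^2$, although it always exists on the line and for discrete Bedford--McMullen carpets. For a fixed planar system, the existence of the mass dimension can be an undecidable property of the starting point, and no algorithm approximates the mass or discrete Hausdorff dimension of planar orbits. The proofs use a system whose orbits grow slowly only while one coordinate copies the digits of another.
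\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Discrete self-affine sets are the lattice analogues of self-affine attractors, with expansions in place of contractions. Let $\F$ be a finite nonempty family of maps
\[
f(X)=A_fX+b_f,\qquad A_f\in\Z^{d\times d},\quad b_f\in\Z^d,
\]
where each $A_f$ is invertible over $\R$ and $A_f^{-1}$ has Euclidean norm less than $1$. Following Strichartz~\cite{Str}, we call $\F$ a \emph{reverse iterated function system} (RIFS) on $\Z^d$. It is \emph{non-overlapping} if the sets $f(\Z^d)$, $f\in\F$, are pairwise disjoint. The \emph{forward orbit} of $z\in\Z^d$ is
\[
\fo_\F(z)=\{f_k\circ\cdots\circ f_1(z):k\ge1,\ f_1,\ldots,f_k\in\F\},
\]
and a nonempty set $K\subseteq\Z^d$ is \emph{invariant} if $K=\bigcup_{f\in\F}f(K)$. By a \emph{discrete self-affine set} we mean a forward orbit or an invariant set of a RIFS.

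The basic measures of the size of $A\subseteq\Z^d$ are its \emph{lower} and \emph{upper mass dimensions}~\cite{BT},
\[
\dimLM A=\liminf_{h\to\infty}\frac{\log\#(A\cap[-h,h]^d)}{\log h},\qquad
\dimUM A=\limsup_{h\to\infty}\frac{\log\#(A\cap[-h,h]^d)}{\log h}.
\]
When they agree, the \emph{mass dimension} $\dimM A$ exists and is their common value.

On the line these dimensions are well understood. After work of Strichartz~\cite{Str}, Allen, Cruttwell, Hare and R\"onning~\cite{ACHR}, and Deng~\cite{Deng}, Miao and Xu~\cite{MX1} proved that every forward orbit in $\Z$ has a mass dimension, equal to the growth exponent of the semigroup generated by $\F$. In~\cite{MX2} they turned to the planar maps $(x,y)\mapsto(mx+i,ny+j)$, where $m>n$ and $(i,j)\in\Lambda\subseteq\{0,\ldots,m-1\}\times\{0,\ldots,n-1\}$. The mass dimension of an orbit again exists, and it equals
\begin{equation}\label{carpet}
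\log_m(\#\Lambda/\eta)+\log_n\eta,
\end{equation}
where $\eta$ is $1$ or the size of an extreme column of $\Lambda$, according to the starting point. So semigroup growth does not determine the dimension in the plane. This leaves two questions for general systems. Does the mass dimension always exist, and what replaces~\eqref{carpet}?

The compact theory suggests that the strongly irreducible case, in which the linear parts preserve no finite union of lines, should be the most regular one in the plane. There, under mild separation assumptions, the Hausdorff and box dimensions of a non-conformal attractor equal its affinity dimension, by B\'ar\'any, Hochman and Rapaport~\cite{BHR} and Hochman and Rapaport~\cite{HR}. In the opposite direction, Jurga~\cite{Jurga} found sub-self-affine sets without a box dimension, and Banaji~\cite{Banaji} recently found a diagonal self-affine set in $\R^3$ without one. Banaji's example uses a Liouville number as a translation, which has no counterpart for integer systems.

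We answer both questions. The mass dimension need not exist, even in the strongly irreducible planar case, and its values obey only the trivial bounds and a restriction coming from computability. Call a sequence of rationals $(s_i)$ \emph{computable} if an algorithm produces $s_i$ from $i$. Let $\Sigma_2$, $\Pi_2$ and $\Delta_2$ be the sets of real numbers of the form
\[
\liminf_{i\to\infty}s_i,\qquad\limsup_{i\to\infty}s_i,\qquad\lim_{i\to\infty}s_i,
\]
respectively, with $(s_i)$ computable. Zheng and Weihrauch~\cite{ZW} showed that these classes are distinct and that $\Delta_2=\Sigma_2\cap\Pi_2$.

\begin{theorem}\label{values}
Let $d\ge2$. The lower mass dimensions, the upper mass dimensions and the mass dimensions of discrete self-affine sets in $\Z^d$ form, respectively, the sets
\[
\Sigma_2\cap[0,d],\qquad\Pi_2\cap[0,d],\qquad\Delta_2\cap[0,d].
\]
\end{theorem}

\begin{theorem}\label{pairs}
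A pair $(\alpha,\beta)$ of real numbers equals $(\dimLM A,\dimUM A)$ for a discrete self-affine set $A$ in some $\Z^d$ if and only if either $\alpha=\beta=0$, or
\[
0<\alpha\le\beta,\qquad\alpha\in\Sigma_2,\qquad\beta\in\Pi_2.
\]
In the second case one can take any $d\ge2$ with $\beta<\min\{d,2\alpha+d-2\}$.
\end{theorem}

In both theorems every value is attained by an invariant set of a non-overlapping system. Both follow from a stronger statement, in which the system is fixed and only the starting point varies.

\begin{theorem}\label{universal}
Let $d\ge2$ and $0<\alpha_0\le\beta_0<\min\{d,2\alpha_0+d-2\}$. There are a RIFS $\F$ on $\Z^d$ and an integer matrix $A_*$ with the following property. From any algorithm for a sequence $(s_i)$ of rationals in $[\alpha_0,\beta_0]$ one can compute a point $z\in\Z^d$ such that, with
\[
g_z(X)=z+A_*(X-z),\qquad\F_z=\F\cup\{g_z\},\qquad K_z=\fo_{\F_z}(z),
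\]
the family $\F_z$ is a non-overlapping RIFS with invariant set $K_z$, and
\begin{align*}
\dimLM\fo_\F(z)=\dimLM K_z&=\liminf_{i\to\infty}s_i,\\
\dimUM\fo_\F(z)=\dimUM K_z&=\limsup_{i\to\infty}s_i.
\end{align*}
If $d=2$, then $\F_z$ is strongly irreducible.
\end{theorem}

\begin{example}\label{example}
Take $d=2$, $\alpha_0=1$ and $\beta_0=19/10$. A sequence alternating between these two values gives a non-overlapping, strongly irreducible invariant set $K\subset\Z^2$ with
\[
\dimLM K=1,\qquad\dimUM K=19/10.
\]
The same system $\F$ has an orbit of mass dimension $\pi/2$. It also has one whose mass dimension is the non-computable number $1+\sum_e4^{-e}$, where $e\ge1$ runs over the indices of the halting Turing machines. For comparison, \eqref{carpet} takes at most three values on each carpet system.
\end{example}

Miao and Xu~\cite{MX2} also found formulae for the lower discrete Hausdorff dimension $\dimLH$, the discrete Hausdorff dimension $\dimDH$ and the lower entropy index $\delta$ of their carpets. We refer to \cite{BT,MX2} for the definitions. These quantities are monotone under inclusion and satisfy
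\begin{equation}\label{chain}
\dimLH A\le\dimDH A\le\delta(A)\le\dimUM A.
\end{equation}
None of these formulae has an effective extension to all planar systems.

\begin{theorem}\label{undecidable}
There are two RIFSs $\F$ and $\F'$ on $\Z^2$ with the following properties.
\begin{enumerate}
\item[(i)] No algorithm decides, given $z\in\Z^2$, whether $\dimM\fo_\F(z)$ exists.
\item[(ii)] For each $\mathrm{Dim}\in\{\dimLH,\dimDH,\delta,\dimLM,\dimUM\}$, no algorithm computes $\mathrm{Dim}\,\fo_{\F'}(z)$ from $z$ with error at most $1/3$.
\end{enumerate}
\end{theorem}

Theorem~\ref{values} is modelled on the characterizations, by Hochman and Meyerovitch~\cite{HM} and by Meyerovitch~\cite{Mey}, of the entropies and entropy dimensions of multidimensional shifts of finite type. From~\cite{HM} we borrow the plan of letting a machine check the density of a set of marked sites and then placing free choices on those sites. Encoding computations by matching pairs of digit strings goes back to Post~\cite{Post} and Paterson~\cite{Pat}. Dube~\cite{Dube} and Jolivet and Kari~\cite{JK} used such encodings to obtain undecidable properties of compact fractals.

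The difficulty here is that a RIFS has no forbidden words. Every composition contributes to the orbit, including those that represent no computation, and we need the exact exponent of the total count. In our system $x$ expands by $m=n^L$, while $y$ usually expands by $n$. A point can keep to the slower rate only if $x$ repeatedly spells out the entire expansion of $y$, so that $y$ can be subtracted from it. This rereading first verifies a computation and then propagates a periodic pattern of free digits. A mistake can never be cancelled, so it limits the number of steps that remain before the point leaves a given window. We then count the early and the late steps separately, as Miao and Xu do with their tail and mixed digits. The result is an analogue of~\eqref{carpet} in which $\eta$ is set by the computation and varies with the scale.

Section~\ref{sec prelim} proves the necessary conditions and prepares the machine. Section~\ref{sec model} constructs the system and describes its orbits symbolically. Section~\ref{sec count} contains the counting estimates, and Section~\ref{sec classification} deduces Theorems~\ref{values}--\ref{universal}. Section~\ref{sec dual} proves Theorem~\ref{undecidable} and compares $K_z$ with the dual attractor.

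\section{Preliminaries on computable sequences}\label{sec prelim}

\subsection{Necessary conditions}

\begin{proposition}\label{necessary}
Let $A\subseteq\Z^d$ be a discrete self-affine set. Then $\dimLM A\in\Sigma_2$ and $\dimUM A\in\Pi_2$, and $\dimM A\in\Delta_2$ if it exists. Moreover, $\dimUM A>0$ implies $\dimLM A>0$.
\end{proposition}

\begin{proof}
An invariant subset of $\Z^d$ is a finite union of forward orbits \cite{Str,MX1}. Consider one orbit $O=\fo_\F(z)$. There are $R_0\ge|z|$ and $\lambda>1$ such that $|f(X)|\ge\lambda|X|$ whenever $f\in\F$ and $|X|\ge R_0$. A trajectory that leaves a ball $B(0,R)$ with $R\ge R_0$ therefore never returns to it, and $O\cap B(0,R)$ is found by a finite search. Hence $k\mapsto\#(A\cap[-2^k,2^k]^d)$ is computable, which gives the first assertions.

It suffices to prove the last assertion for $O$. Let $V$ be the affine hull of $O\cup\{z\}$. Every $f\in\F$ maps $V$ into itself. Let $\psi(k)$ be the number of distinct restrictions to $V$ of compositions of at most $k$ maps. This function is submultiplicative, so $\psi(k)\ge\psi_0^k$, where $\psi_0=\lim\psi(k)^{1/k}$. A shortest trajectory from $z$ to a point of $O\cap B(0,R)$ spends boundedly many steps in $B(0,R_0)$ and $O(\log R)$ steps outside it. Thus $\dimUM O>0$ forces $\psi_0>1$. On the other hand, a restriction to $V$ is determined by its values at $d+1$ fixed points of $O\cup\{z\}$. For a suitable $C$ we obtain
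\[
\psi_0^k\le\psi(k)\le\bigl(1+\#(O\cap B(0,C^{k+1}))\bigr)^{d+1},
\]
and so $\dimLM O>0$.
\end{proof}

\subsection{Slow sequences and periodic colourings}

\begin{lemma}\label{slow}
From an algorithm for a sequence $(b_i)$ of rationals in $[0,1]$ one can construct a sequence $(a_j)$ with values in $\{1,b_1,b_2,\ldots\}$, computable in time polynomial in $j$, such that both $(a_j)$ and
\begin{equation}\label{abar}
\bar a_T=\max\{a_j:\log_2\log_2\log_2T\le j\le T\}
\end{equation}
have the same lower and upper limits as $(b_i)$.
\end{lemma}

\begin{proof}
Run an algorithm that computes and announces $b_1,b_2,\ldots$ in turn. After announcing $b_i$ at time $\tau_i$, it waits until after time $T_i=2^{2^{2^{\tau_i}}}$ before going on. Let $a_j$ be the last value announced by time $j$, or $1$ if there is none. Apart from its first terms, $(a_j)$ is obtained by repeating each $b_i$ finitely many times. Also $\bar a_T\ge a_T$, the indices in \eqref{abar} tend to infinity with $T$, and $\bar a_{T_i}=b_i$. The lemma follows.
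\end{proof}

Fix an integer $L\ge3$ and a sequence $(a_j)$ of rationals in $[0,1]$ computable in time polynomial in $j$. For $j\ge1$ put
\[
\ell_j=1+j(L-1),\qquad Q_j=\frac{L^{\ell_j}-1}{L-1},\qquad P_j=(L-1)^jQ_j.
\]
Then
\begin{equation}\label{PQ}
Q_j\equiv1\pmod{L-1},\qquad\gcd(P_j,L)=1,\qquad9^j\le Q_j\le2^{-j}P_j,\qquad P_j\le L^{1+jL}.
\end{equation}
Multiplication by $L$ permutes $\Z/Q_j\Z$ in cycles of length at most $\ell_j$. Discard the cycles that meet $\{0,\ldots,j\}$. Collect the others in the order of their least elements, stopping when at least $a_jQ_j$ residues have been collected or no cycle is left. Let $c_j\colon\Z\to\{0,1\}$ be the $Q_j$-periodic indicator function of the collected residues, and let $\theta_j$ be its mean. Then
\begin{equation}\label{colouring}
c_j(Li)=c_j(i),\qquad c_j(0)=\cdots=c_j(j)=0,\qquad|\theta_j-a_j|\le\frac{(j+1)\ell_j}{Q_j}\longrightarrow0.
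\end{equation}

\subsection{A universal machine}

We use a nondeterministic Turing machine with one circular tape, whose cells are indexed by $\Z/P\Z$. Each cell has a \emph{colour} in $\{0,1\}$, which can be read but not changed. A letter of the finite alphabet $\Gamma$ records the colour of a cell, its work symbol and, if the head is on the cell, the state. A move changes at most the letter carrying the head and its two neighbours. No move is possible from the accepting state. The two letters with a blank work symbol and no head are the \emph{input letters}.

A \emph{program} is a word $\pi$ over $\Gamma$ of length at least $L$, all of whose letters have colour $0$, such that only the first letter carries the head and the last letter is not an input letter. The machine starts with $\pi$ in the cells $L,\ldots,L+|\pi|-1$ and input letters in all other cells. Its input is thus the length $P>|\pi|$ together with the colouring of the tape.

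\begin{lemma}\label{machine}
There is a machine $\cU$, independent of $L$ and $(a_j)$, with the following property. From $L$ and the algorithm for $(a_j)$ one can compute a program $\pi$ such that, for some constant $C$, the following hold.
\begin{enumerate}
\item[(i)] If $\cU$ accepts, then for some $j$ the tape has length $P_j$ and colouring $c_j$, the head is on cell $1$, and at most $P_j^C2^{Q_j}$ moves have been made.
\item[(ii)] For all large $j$ there are accepting runs on this tape, numbered $1,\ldots,2^{Q_j}$, such that run $1$ has at most $P_j^C$ moves, run $i$ has at least $i$ moves, and runs $i$ and $i+1$ differ only in their last $P_j^C$ moves.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cU$ be a universal machine that reads $\pi$ as the code of a nondeterministic procedure with access to the colours. It simulates the procedure with polynomial overhead in time and a constant factor, depending on $\pi$, in space. It rejects if it runs out of space.

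The procedure goes round the tape to find $P$, using $\pi$ to locate cell $L$. It rejects unless $P=P_j$ for some $j$ and the colouring is $c_j$. It then counts in binary from $1$ to $2^{Q_j}$. At each value it may walk to cell $1$ and accept, and at the last value it must do so. The checks and each increment take time polynomial in $P_j$ and space $O(Q_j)$. By \eqref{PQ} and \eqref{colouring}, for large $j$ there is enough space, and $c_j$ vanishes on the cells occupied by $\pi$.
\end{proof}

\section{The affine system and its symbolic model}\label{sec model}

Throughout Sections~\ref{sec model} and~\ref{sec count}, $d$, $\alpha_0$ and $\beta_0$ are as in Theorem~\ref{universal}. Points of $\Z^d$ are written $X=(x,y,\zeta)$ with $\zeta\in\Z^{d-2}$, and $\|X\|=\max\{|x|,|y|\}$. When $d=2$ the coordinate $\zeta$ is absent.

\subsection{The maps and their parameters}

The system depends on integers $L\ge3$, $M$ and $n$, which are chosen below. Put $m=n^L$ and $N=Mn^{d-2}$. Let
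\[
\cA=\Gamma\sqcup E\sqcup\{\varepsilon,\sigma,\rho\},
\]
where $E$ consists of $M$ letters of colour $1$, and $\varepsilon,\sigma,\rho$ have colour $0$. Put $B=2\#\cA$ and $D=400B$. We identify $\cA$ with the set of integers in $(B/2,B]$ and require that
\begin{equation}\label{nlarge}
n\ge100D.
\end{equation}

A \emph{string} is a sequence $b=b_0\ldots b_{J-1}$ of integers with $|b_i|\le D$. Its value $[b]=\sum_ib_in^{J-1-i}$ satisfies
\begin{equation}\label{leading}
\bigl|[b]-b_0n^{J-1}\bigr|\le n^{J-1}/50.
\end{equation}
By \eqref{nlarge}, a nonzero integer is the value of at most one string with $b_0\ne0$. We identify it with that string and speak of its \emph{entries} and its \emph{length}. The \emph{header} is the string $\hd=D0\ldots0$ of length $L$.

Each of our maps $(x,y,\zeta)\mapsto(x',y',\zeta')$ is given by two integer slopes $\xi,\xi'$, a string $u$ of length $L$, a string $v$, and a vector $g\in\Z^{d-2}$, through the equations
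\begin{equation}\label{maps}
y'=n^{|v|}y+[v],\qquad x'-\xi'y'=m(x-\xi y)+[u],\qquad\zeta'=n^{|v|}\zeta+g.
\end{equation}
We say that the map \emph{reads} $u$ and \emph{writes} $v$. For $u=u_0\ldots u_{L-1}\in\Gamma^L$ containing at most one head, write $u\vdash v$ if either $u_1$ does not carry the head and $v=u$, or $u_1$ carries the head and $v$ results from $u$ by one move of $\cU$. The system $\F$ consists of all maps in the following table.
\[
\begin{array}{l|c|c|l|l}
\text{type}&\xi&\xi'&u&v\\ \hline
\text{input}&3&3&0\ldots0&\text{an input letter}\\
\text{start}&3&6&\hd&\text{an input letter}\\
\text{machine}&6&6&u\in\Gamma^L&v\in\Gamma^L\text{ with }u\vdash v\\
\text{switch}&6&0&u\in\Gamma^L,\ u_1\text{ in the accepting state}&\sigma\\
\text{growth}&0&0&u\in\cA^L,\ u_0\text{ of colour }0&\varepsilon\\
\text{growth}&0&0&u\in\cA^L,\ u_0\text{ of colour }1&\text{a letter of }E\\
\text{reset}&1&0&\hd&\rho
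\end{array}
\]
If $v\in E$, then $g$ ranges over $\{0,\ldots,n-1\}^{d-2}$, and otherwise $g=0$. Thus $N$ growth maps read a given $u$ if $u_0$ has colour $1$, and one does if $u_0$ has colour $0$. Only the machine maps write more than one letter. Their linear part is scalar:
\begin{equation}\label{scalar}
x'=mx+[u]+6[v],\qquad y'=my+[v].
\end{equation}

Let $G$ be the number of growth maps, $H$ the number of machine maps, and $C_0$ the number of all maps other than growth maps. The numbers $H\le C_0$ depend only on $L$, while $G\asymp M^LN$ with constants depending only on $L$. Define
\begin{equation}\label{Phi}
\Phi(a)=\log_m\bigl(GN^{(L-1)a}+H\bigr),\qquad1/L\le a\le1.
\end{equation}

We now choose the parameters. By the hypothesis on $\alpha_0$ and $\beta_0$, there is $\mu$ with
\[
\max\{0,(\beta_0-d+2)/2\}<\mu<\min\{1,\alpha_0\}.
\]
Fix $L\ge3$ with $\mu+2d/L<\alpha_0$, and put $M=\lfloor n^\mu\rfloor$. As $n\to\infty$,
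\[
\Phi(a)\longrightarrow\mu+(\mu+d-2)\frac{1+(L-1)a}{L}.
\]
This limit is less than $\alpha_0$ at $a=1/L$, and it equals $2\mu+d-2\in(\beta_0,d)$ at $a=1$. We may therefore fix $n$ so large that \eqref{nlarge} holds and
\begin{equation}\label{parameters}
\Phi(1/L)<\alpha_0\le\beta_0<\Phi(1)<d,\qquad N^{1/L}\ge\max\{C_0+1,\,4\cdot30^d\}.
\end{equation}
This fixes $\F$. Since $G\ge N$, we have $\#\F+1\le2G$.

Finally, given a program $\pi$, put
\begin{equation}\label{start}
y_*=[\hd\pi],\qquad z=(3y_*,y_*,0),\qquad A_*(x,y,\zeta)=\bigl(m(x+y),\,n(x+2y),\,n\zeta\bigr),
\end{equation}
and define $g_z$, $\F_z$ and $K_z$ as in Theorem~\ref{universal}. We assign the slope $\xi=-1$ to $g_z$.

\begin{lemma}\label{structure}
The family $\F_z$ is a non-overlapping RIFS, and $K_z$ is invariant. If $d=2$, then $\F_z$ is strongly irreducible.
\end{lemma}

\begin{proof}
Solving \eqref{maps} and \eqref{start} for $(x,y,\zeta)$ shows that the inverse of each linear part has norm at most $20/n<1$. Since $z=g_z(z)\in K_z$, the orbit $K_z$ is invariant.

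We show that a point $(x',y',\zeta')\in f(\Z^d)$ determines $f$. The residue of $y'$ modulo $n$ is the last letter of $v$, or the last letter of $\pi$ if $f=g_z$. If this letter is not in $\Gamma$, it determines the type of $f$. Suppose that it is in $\Gamma$. For $g_z$ and the two input maps we have $x'\equiv3y'\pmod n$, and the letter distinguishes these three maps. For a start or machine map, $x'-3y'$ is congruent modulo $n$ to the last entry of $u$ plus three times the last entry of $v$, which lies strictly between $0$ and $n$. So either $f=g_z$ is recognized, or $\xi'$ is known. In the latter case the residue of $x'-\xi'y'$ modulo $m$ gives $u$, which distinguishes start maps from machine maps. The residues of $y'$ and $\zeta'$ modulo $n^{|v|}$ then give $v$ and $g$.

Let $d=2$. The growth maps have linear part $\operatorname{diag}(m,n)$, so a finite invariant family of lines can contain only coordinate axes. But $A_*$ maps neither axis to an axis.
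\end{proof}

\subsection{Escape and persistence of errors}

A \emph{path} is a finite sequence of maps in $\F_z$, not beginning with $g_z$, applied successively to $z$. Every point of $K_z$ is the endpoint of a path, possibly the empty one. A step taken at $(x,y,\zeta)$ \emph{escapes} if it is not a machine step and its slope $\xi$ satisfies
\[
|x-\xi y|\ge|y|/4.
\]

\begin{lemma}\label{escape}
The first escaping step of a path, and every later step, multiplies $\|X\|$ by at least $m/30$.
\end{lemma}

We prove this after describing the paths without an escaping step. The \emph{mode} $\kappa$ of such a path is the slope $\xi'$ of its last non-machine step, or $3$ if there is none. Its \emph{register} is $w=x-\kappa y$. An integer is \emph{headed} if its first entry is $D$ and its other entries lie in $[0,7B]$. It is \emph{spoiled} if its first entry $b_0$ satisfies $1\le|b_0|\le7B$.

\begin{lemma}\label{register}
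Along a path without an escaping step, the following statements hold.
\begin{enumerate}
\item[(i)] The string of $y$ is $\hd$ followed by letters of $\cA$. The register is zero or spoiled in mode $3$, and headed or spoiled in modes $6$ and $0$.
\item[(ii)] A non-machine step either has $\xi=\kappa$, or is a reset taken in mode $0$ when $w$ is headed and has the same length as $y$. In particular, $g_z$ is not used, and the modes occur in the order $3,6,0$.
\item[(iii)] A reset replaces $w$ by $m(w-y)+[\hd]$. Every other step appends $L$ entries to $w$. These are $u_i+(6-\kappa)v_i$ for a machine step, and $u_i$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) holds at $z$, where $w=0$. Assume it at some point of the path. By \eqref{leading}, \eqref{nlarge} and $D=400B$, there are three possibilities.
\begin{itemize}
\item If $w$ is longer than $y$, then $|w/y|\ge50$.
\item If $w$ is headed and has the same length as $y$, then $|w/y-1|\le1/50$.
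\item In all other cases $|w/y|\le1/50$.
\end{itemize}
A non-machine step that does not escape has $|\kappa+w/y-\xi|<1/4$, where $\kappa\in\{3,6,0\}$ and $\xi\in\{-1,0,1,3,6\}$. This is impossible in the first case. It forces $(\kappa,\xi)=(0,1)$ in the second case and $\xi=\kappa$ in the third. This proves (ii) for the next step, and (iii) follows from \eqref{maps} and \eqref{scalar}.

It remains to recover (i). Appending entries keeps a spoiled register spoiled. An input step keeps a zero register zero, a machine step spoils it, and a start step makes it headed. In modes $6$ and $0$, steps other than resets append entries in $[0,7B]$, so they keep a headed register headed. At a reset the leading entries of $w$ and $y$ cancel. Hence $w-y$ is zero or spoiled, and the new register is headed or spoiled accordingly.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{escape}]
We argue by induction along the path, showing also that each step considered ends in the region $|x|\ge20(|y|+1)$. By Lemma~\ref{register} and the induction hypothesis, $\|X\|\ge y_*>n$ at each step, and $\|X\|\ge ny_*$ except at the first step of the path. The latter bound therefore holds whenever $g_z$ is applied. By \eqref{nlarge}, \eqref{maps} and \eqref{start}, each non-machine step satisfies
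\[
|x'-m(x-\xi y)|\le m\|X\|/1000,\qquad|y'|\le4n\|X\|.
\]
If the step escapes, then $\|X\|\le25|x-\xi y|$, because $|\xi|\le6$. Hence
\[
|x'|\ge m\|X\|/30\ge20(|y'|+1).
\]
In the region $|x|\ge20(|y|+1)$ every non-machine step escapes. For a machine step in this region, \eqref{scalar} and $0\le[u],[v]\le m/100$ give
\[
|x'|\ge m|x|-7m/100\ge\max\bigl\{m\|X\|/30,\ 20(|y'|+1)\bigr\}.\qedhere
\]
\end{proof}

A path is \emph{faithful} if it has no escaping step and, after each of its steps, the register is zero or its string is a prefix of the string of $y$. Every path splits into three parts, each possibly empty. The \emph{faithful part} is its longest faithful initial segment. The \emph{escaped part} consists of the first escaping step and all later steps. The \emph{latent part} lies between them. The next lemma shows that an error made in the latent part is never cancelled.

\begin{lemma}\label{latent}
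The latent part contains at most one start step, one switch step and one reset. If it has $p$ steps, then $\|X\|\ge m^{p-1}/8$ at its end.
\end{lemma}

\begin{proof}
The claim about start and switch steps follows from the order of the modes. Assume that $p\ge1$. The first latent step is not a start or a reset, since either would produce the register $[\hd]$, a prefix of $y$. So after this step one of the following holds:
\begin{enumerate}
\item[(a)] $w$ is spoiled and has length $L$;
\item[(b)] $w$ is headed and longer than $y$;
\item[(c)] $w$ is headed, and one of its last $L$ entries differs from the entry of $y$ in the same position, counted from the left.
\end{enumerate}
A step other than a reset adds $L$ entries to $w$ and at most $L$ to $y$. By Lemma~\ref{register}(ii), no reset can follow in cases (a) and (b). In case (c) the discrepancy persists until the next reset, if there is one. At that reset the difference $w-y$ is spoiled, and its string begins at the first discrepancy. The register stays spoiled from then on, so there is no second reset.

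In every case, each of the last $p-1$ latent steps has added $L$ entries to the right of the leading entry of the final register. Thus $|w|\ge\frac{49}{50}m^{p-1}$ by \eqref{leading}. Since $|w|\le7\|X\|$, the lemma follows.
\end{proof}

\subsection{Faithful paths}

From now on, $(a_j)$ is a sequence of rationals in $[1/L,1]$, computable in time polynomial in $j$, and $\pi$ is the program given by Lemma~\ref{machine}. Positions in $y$ are numbered from the left, starting at $0$. In modes $6$ and $0$, the \emph{lag} is the length of $y$ minus the length of $w$. On a faithful path it is the number of letters of $y$ that have not yet been read.

\begin{lemma}\label{simulation}
Faithful paths that end with a switch step correspond to accepting runs of $\cU$. If the run has tape length $P=P_j$, then each move, and the final switch, occurs at most $P$ steps after the preceding move or the start step. The position $t$ written by the switch is a positive multiple of $P$, and position $i$ has colour $c_j(i)$ for $L\le i\le t$.
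\end{lemma}

\begin{proof}
In mode $3$ a faithful path consists of input steps. These and the start step append an arbitrary nonempty word of input letters to $\hd\pi$. After the start step $w=[\hd]$ and $y$ has length $L+P$, where $P>|\pi|\ge L$. Associate position $i$ with the cell $i\bmod P$. The $P$ unread letters then form an initial configuration of $\cU$, and every initial configuration arises in this way.

In mode $6$ a faithful step must read the next $L$ unread letters. Thus the $i$th step in this mode reads the positions $iL,\ldots,iL+L-1$. If it is a machine step, it writes the new contents of the same cells $P$ positions further on. The unread letters therefore always form a configuration. This configuration changes, by one move, exactly when the head is on cell $iL+1$. The switch is available exactly when the head is on that cell in the accepting state, and then no machine step is available.

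By Lemma~\ref{machine}(i), acceptance requires that $P=P_j$, that the colouring be $c_j$, and that the head be on cell $1$. Since $\gcd(P_j,L)=1$, the cell $iL+1$ runs through the whole tape in any $P$ consecutive steps. This gives the correspondence and the bound on waiting times. At the switch we have $iL+1\equiv1\pmod P$, so $P$ divides $t=iL+P$. Machine steps preserve the colours of cells, and $\sigma$ has colour $0=c_j(t)$.
\end{proof}

\begin{lemma}\label{passes}
Fix a faithful path ending with a switch, let $j$ and $t$ be as in Lemma~\ref{simulation}, and put $\gamma_j=(L/(L-1))^{j-1}$. For $k>t$, the number of faithful extensions for which $y$ has length $k$ is either zero or
\begin{equation}\label{extensions}
N^{\#\{i\,:\,t<i<k,\ c_j(i)=1\}}.
\end{equation}
It is zero if $k>4\gamma_jt$. If $k\le\gamma_jt$, it is nonzero and the lag is divisible by $L-1$.
\end{lemma}

\begin{proof}
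In mode $0$ a machine step appends entries greater than $B$, so it is not faithful. At lag $0$ the only faithful step is the reset. At a lag between $1$ and $L-2$ there is no faithful step, since a growth step would make $w$ longer than $y$. At a lag of at least $L-1$, the faithful steps are the growth steps that read the next $L$ letters of the new $y$. (At lag $L-1$, the last of these is the letter being written.) There are $N$ such steps if the first unread letter has colour $1$, and one if it has colour $0$. The letter written has that same colour, and the lag drops by $L-1$.

The path therefore proceeds in passes. The first pass begins with the switch, at lag $P_j$, and ends when $y$ has length $t_1=t+P_j/(L-1)$. Each later pass begins with a reset, taken when $y$ has some length $t_i$. After $r$ steps of this pass the lag is $t_i-r(L-1)$. So the pass is completed if and only if $L-1$ divides $t_i$, and then $t_{i+1}=Lt_i/(L-1)$. Consequently
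\[
t_i=(L-1)^{j-i}L^{i-1}Q_j\bigl(1+(L-1)t/P_j\bigr),\qquad1\le i\le j.
\]
All these numbers are multiples of $Q_j$, and those with $i<j$ are multiples of $L-1$. By \eqref{PQ}, $t_j\equiv1\pmod{L-1}$. Hence the pass beginning at $t_j$ stops at lag $1$, before $y$ reaches length $2t_j$. Since $\gamma_jt\le t_j=\gamma_jt_1\le2\gamma_jt$, this proves the last two assertions.

It remains to show that every position $i>t$ has colour $c_j(i)$, which we do by induction. In each pass there are multiples $t',t''$ of $Q_j$ such that the step writing position $t'+r$ begins reading at position $t''+Lr$. Indeed, $(t',t'')=(t,t-P_j)$ in the first pass and $(t',t'')=(t_i,0)$ in the others. For $r=0$ the letter written has colour $0=c_j(t')$. For $r\ge1$, by \eqref{colouring}, it has colour
\[
c_j(t''+Lr)=c_j(r)=c_j(t'+r).
\]
Multiplying the numbers of choices gives \eqref{extensions}.
\end{proof}

\section{Counting estimates}\label{sec count}

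We keep $(a_j)$, $\pi$ and $z$ as above, and define $\bar a_T$ by \eqref{abar}. Implied constants may depend on $\F$ and $\pi$.

\begin{proposition}\label{upper}
As the integer $T$ tends to infinity,
\[
\#\bigl(K_z\cap[-n^T,n^T]^d\bigr)\le n^{T\Phi(\bar a_T)+o(T)}.
\]
\end{proposition}

\begin{proof}
Write $a=\bar a_T$, and let $V(k)$ be the number of faithful paths for which $y$ has length $k$. We first show that
\begin{equation}\label{V}
V(k)\le n^{o(T)}N^{ak}\qquad\text{uniformly for }k\le T+1.
\end{equation}
Such a path has at most $k$ steps, so $V(k)\le(k+1)(2G)^k$. This settles the range $k\le\sqrt T$.

Let $k>\sqrt T$. A faithful path without a switch uses no growth map. By \eqref{parameters}, there are at most $(k+1)C_0^k\le(k+1)N^{ak}$ such paths. In the same way, there are at most $(t+1)N^{at}$ faithful paths ending with a switch that writes position $t$. Suppose that one of them extends faithfully to length $k$, and let $j$ be its index. Lemmas~\ref{machine}(i), \ref{simulation} and~\ref{passes} give
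\[
P_j\le t<k\le4\gamma_jt\le P_j^{O(1)}2^{Q_j}.
\]
By \eqref{PQ} it follows that $c\log\log T\le j\le T$ for a constant $c>0$ and all large $T$. Hence $\theta_j\le a+o(1)$ and $Q_j\le2^{-j}k=o(T)$. The exponent in \eqref{extensions} is thus at most
\[
\theta_j(k-t)+Q_j\le a(k-t)+o(T).
\]
Summing over $t$ proves \eqref{V}.

Now consider the paths that end in $[-n^T,n^T]^d$ and whose escaped part has $r\ge0$ steps. Put $S=T-r\log_n(m/30)$. By Lemma~\ref{escape}, $\|X\|\le n^S$ at the end of the latent part. At that moment $y$ has length at most $S+1$, and by Lemma~\ref{latent} the latent part has at most $S/L+2$ steps.

By Lemmas~\ref{register} and~\ref{latent}, a latent part consists of at most three exceptional steps and at most four stretches. Each stretch uses only input and machine maps, or only growth and machine maps. Let $\Omega$ be the set of all sequences of this form with at most $S/L+2$ steps. For $\omega\in\Omega$, let $\ell(\omega)$ be the number of letters that $\omega$ writes. There are only two input maps, so the sum of $N^{-a|v|}$ over the maps allowed in a stretch is at most
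\[
W=GN^{-a}+HN^{-aL},\qquad1\le W\le2G.
\]
Therefore $\sum_{\omega\in\Omega}N^{-a\ell(\omega)}\le T^{O(1)}W^{S/L}$. By \eqref{V}, the number of choices for the faithful and latent parts together is at most
\[
\sum_{\omega\in\Omega}\ \sum_{k\le S+1-\ell(\omega)}V(k)\le n^{o(T)}N^{aS}W^{S/L}=n^{S\Phi(a)+o(T)},
\]
since $N^{aL}W=m^{\Phi(a)}$. The error term is uniform in $r$. There are at most $(2G)^r$ choices for the escaped part, so the total number of paths is at most
\[
n^{T\Phi(a)+o(T)}\sum_{r\ge0}\biggl(\frac{2G\cdot30^{\Phi(a)}}{m^{\Phi(a)}}\biggr)^r.
\]
By \eqref{parameters}, $\Phi(a)<d$ and $m^{\Phi(a)}\ge GN^{1/L}\ge4\cdot30^dG$. The series is therefore at most $2$.
\end{proof}

\begin{proposition}\label{lower}
Put $j(p)=\lceil\log_2\log_2p\rceil$. As the integer $p$ tends to infinity,
\[
\#\bigl(\fo_\F(z)\cap[-m^{p+1},m^{p+1}]^d\bigr)\ge m^{p\Phi(a_{j(p)})-o(p)}.
\]
\end{proposition}

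\begin{proof}
Write $j=j(p)$. By \eqref{PQ}, both $P_j$ and $\gamma_j$ are at most $(\log p)^{O(1)}$, while $\gamma_j\to\infty$ and $2^{Q_j}\ge Lp$ for large $p$. Consider the switch positions of the runs in Lemma~\ref{machine}(ii). By Lemma~\ref{simulation}, the first is at most $P_j^{O(1)}$, consecutive ones differ by at most $P_j^{O(1)}$, and the last is at least $2^{Q_j}$. So one of them satisfies
\[
Lp/\gamma_j\le t\le2Lp/\gamma_j=o(p).
\]
Let $p\le k\le Lp$. Then $t<k\le\gamma_jt$, and Lemma~\ref{passes} provides at least
\begin{equation}\label{many}
N^{\theta_j(k-t-1)-Q_j}=N^{a_jk-o(p)}
\end{equation}
faithful paths in mode $0$ for which $y$ has length $k$ and the lag is a multiple of $L-1$. The error term is uniform in $k$.

Let $0\le q\le p/2$ and take $k=(L-1)(p-q)$, which lies in $[p,Lp]$. Follow one of these faithful paths by an arbitrary sequence $\omega$ of $p-q$ growth maps and $q$ machine maps. A growth map lowers the lag by $L-1$, and a machine map does not change it. The initial lag is less than $k$, so the lag is zero after some number $s\in[0,p]$ of steps of $\omega$. Insert one reset at the first such moment.

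At that moment $x=w$ and $y$ have the same length, and they agree except in their last $Ls$ entries. Hence $x-y$ is the value of a string of length $Ls$. After the reset and the remaining $p-s$ steps, $x$ is the value of a string of length $L(p+1)$. The final length of $y$ is
\[
k+(p-q)+Lq+1=Lp+1,
\]
and the coordinates of $\zeta$ lie in $[0,n^{Lp+1})$. The endpoint therefore lies in $[-m^{p+1},m^{p+1}]^d$.

The last $p+1$ steps of the resulting path determine $\omega$, so different choices give different paths. Different paths in $\F$ have different endpoints. Indeed, by Lemma~\ref{structure} the last steps of two paths with the same endpoint agree and can be cancelled, and no nonempty path in $\F$ returns to $z$, because $y$ increases. Put $Y=GN^{(L-1)a_j}$, so that $Y\ge H$. By \eqref{many}, the number of points obtained is at least
\[
N^{-o(p)}\sum_{0\le q\le p/2}\binom pqY^{p-q}H^q\ge\tfrac12N^{-o(p)}(Y+H)^p=m^{p\Phi(a_j)-o(p)}.\qedhere
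\]
\end{proof}

\section{Dimensions of orbits and invariant lattice sets}\label{sec classification}

\begin{proof}[Proof of Theorem~\ref{universal}]
Let $\F$ and $A_*$ be as in Section~\ref{sec model}. The function $\Phi$ is continuous, increasing and computable, and its range contains $[\alpha_0,\beta_0]$. Given $(s_i)$, we can therefore compute rationals $b_i\in[1/L,1]$ with $|\Phi(b_i)-s_i|<1/i$. Lemma~\ref{slow} gives $(a_j)$, Lemma~\ref{machine} gives $\pi$, and \eqref{start} gives $z$. Each of these constructions is effective.

The index $j(p)$ is nondecreasing and takes every large value. So, by Lemma~\ref{slow}, both $\Phi(a_{j(p)})$ and $\Phi(\bar a_T)$ have the same lower and upper limits as $(s_i)$. Mass dimensions can be computed along any geometric sequence of radii, and $\fo_\F(z)\subseteq K_z$. The dimension formulae now follow from Propositions~\ref{upper} and~\ref{lower}. The other assertions are in Lemma~\ref{structure}.
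\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairs}]
Necessity is Proposition~\ref{necessary}. The pair $(0,0)$ is attained by the invariant set $\{0\}$ of the map $X\mapsto2X$.

Let $0<\alpha\le\beta$ with $\alpha\in\Sigma_2$ and $\beta\in\Pi_2$. We claim that one computable sequence $(s_i)$ has lower limit $\alpha$ and upper limit $\beta$. If $\alpha=\beta$, this is the identity $\Delta_2=\Sigma_2\cap\Pi_2$ of~\cite{ZW}. Otherwise choose a rational $r\in(\alpha,\beta)$ and computable sequences with $\liminf s_i'=\alpha$ and $\limsup s_i''=\beta$, and interleave $\min\{s_i',r\}$ with $\max\{s_i'',r\}$.

Let $d\ge2$ satisfy $\beta<\min\{d,2\alpha+d-2\}$, as all large $d$ do. There are rationals $\alpha_0<\alpha$ and $\beta_0>\beta$ satisfying the hypothesis of Theorem~\ref{universal}. Replace each $s_i$ by the nearest point of $[\alpha_0,\beta_0]$. The corresponding set $K_z$ has the required dimensions.
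\end{proof}

\begin{proof}[Proof of Theorem~\ref{values}]
Necessity is again Proposition~\ref{necessary}. The value $0$ was treated above. The value $d$ is attained by the invariant set $\Z_{\ge0}^d$ of the maps $X\mapsto2X+b$, $b\in\{0,1\}^d$. Let $0<s<d$. Every pair $\alpha\le\beta$ sufficiently close to $(s,s)$ satisfies $\beta<\min\{d,2\alpha+d-2\}$. If $s\in\Delta_2$, apply Theorem~\ref{pairs} with $\alpha=\beta=s$. If $s\in\Sigma_2$, take $\alpha=s$ and a slightly larger rational $\beta$. If $s\in\Pi_2$, take $\beta=s$ and a slightly smaller rational $\alpha$.
\end{proof}

\section{Undecidability, semigroup growth, and the dual attractor}\label{sec dual}

\subsection{Undecidability in the plane}

We need one case of \cite[Theorem~1.3]{MX2}. Consider a carpet system as in the introduction, let $N_i$ be the size of column $i$ of $\Lambda$, and suppose that $N_0\ge1$. The orbit of any point $(0,y)$ has mass dimension \eqref{carpet} with $\eta=N_0$, and its lower discrete Hausdorff dimension is
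\[
\min_{0\le\lambda\le1}\log_m\sum_{i:N_i>0}(N_i/N_0)^\lambda+\log_nN_0.
\]
If column $0$ is a largest column, the minimum is attained at $\lambda=1$, and the two dimensions agree.

\begin{proof}[Proof of Theorem~\ref{undecidable}]
Let $\F$ be the system of Example~\ref{example}, so that $d=2$ and $N=M$. We reduce the halting problem to each of the two tasks. Let $\mathcal M$ be a Turing machine.

(i) Put $s_i=19/10$ if $i$ is even and $\mathcal M$ halts within $i$ steps, and put $s_i=1$ otherwise. For the point $z$ computed in Theorem~\ref{universal}, $\dimM\fo_\F(z)$ exists if and only if $\mathcal M$ does not halt.

(ii) Let $\F'$ consist of $\F$ and the maps
\[
(x,y)\mapsto(mx,ny+v)\quad(v\in E),\qquad(x,y)\mapsto(m(x-y),ny+\rho).
\]
We regard these as $N$ further growth maps and one further reset, all reading $0\ldots0$. Take $a_j=1$ for all $j$, and add to the procedure in Lemma~\ref{machine} the instruction to reject unless $\mathcal M$ halts within $j$ steps. Define $z$ from the resulting program by \eqref{start}.

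Suppose that $\mathcal M$ halts. By Lemma~\ref{simulation} and the proof of Lemma~\ref{passes}, some faithful path completes a pass and so reaches a point with $x=y$. The new reset sends this point to the line $x=0$. The $G+N$ growth maps of $\F'$ form a carpet system in which column $0$ has $N$ digits and no column has more. Hence $\fo_{\F'}(z)$ contains a set whose mass and lower discrete Hausdorff dimensions equal
\[
\log_m\bigl((G+N)N^{L-1}\bigr)\ge\Phi(1)>19/10.
\]

Suppose that $\mathcal M$ does not halt. Then no faithful path contains a switch. The proofs of Lemmas~\ref{escape}--\ref{latent} apply to $\F'$ unless the new reset produces a zero register, which requires $w=y$ in mode $0$. This cannot happen, because mode $0$ is reached only after the faithful part has ended, and the proof of Lemma~\ref{latent} shows that $w\ne y$ from then on until an escape. Faithful paths use no growth map, so \eqref{V} holds with $a=1/L$. The rest of the proof of Proposition~\ref{upper}, with $G+N\le2G$ in place of $G$, gives
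\[
\dimUM\fo_{\F'}(z)\le\Phi(1/L)+\log_m2<11/10.
\]

By \eqref{chain}, each of the five dimensions exceeds $19/10$ in the first case and is less than $11/10$ in the second. An approximation with error at most $1/3$ would decide whether $\mathcal M$ halts.
\end{proof}

\subsection{Comparison with the compact attractor}

Let $d=2$, and let $K(\F_z^{-1})$ be the attractor of the contractions $f^{-1}$, $f\in\F_z$. Hochman and Rapaport~\cite{HR} proved that a planar self-affine set has Hausdorff and box dimension $\min\{2,s_{\mathrm{aff}}\}$, where $s_{\mathrm{aff}}$ is the affinity dimension, under the following hypotheses: the maps have no common fixed point, they are exponentially separated, and their linear parts are strongly irreducible and not simultaneously conjugate to similarities.

\begin{proposition}
As $z$ ranges over the points given by Theorem~\ref{universal} with $d=2$, the semigroup generated by $\F_z$ is free, and the number of its elements whose linear part has norm at most $R$ does not depend on $z$. The Hausdorff and box dimensions of $K(\F_z^{-1})$ are equal and do not depend on $z$.
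\end{proposition}

\begin{proof}
A non-overlapping RIFS generates a free semigroup, since the outermost maps of two equal compositions agree and can be cancelled. The linear parts of $\F_z$ do not depend on $z$. This proves the first assertion and shows that $s_{\mathrm{aff}}$ does not depend on $z$.

Distinct compositions of $k$ inverse maps are distinct maps, and their coefficients are rationals with denominators dividing $C^k$ for a fixed integer $C$. This gives exponential separation. The only fixed point of $g_z$ is $z$, which the maps of $\F$ move. The matrix $\operatorname{diag}(m,n)$ is not conjugate to a similarity, and strong irreducibility is in Lemma~\ref{structure}. So the theorem of Hochman and Rapaport applies.
\end{proof}

Thus the semigroup growth and the dimension of the dual attractor stay constant in a family for which the mass dimension of $K_z$ takes every value in $\Delta_2\cap(\alpha_0,\beta_0)$ and, when $\alpha_0<\beta_0$, can also fail to exist.

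\begin{remark}
Two questions remain open. Theorem~\ref{pairs} describes all pairs of lower and upper mass dimensions when $d$ is free, but for fixed $d$ it gives only a sufficient condition. In particular, we do not know whether $\dimUM A\le2\dimLM A$ for every discrete self-affine set $A\subseteq\Z^2$. Also, Theorem~\ref{undecidable} rules out an effective formula for the discrete Hausdorff dimension, but it does not identify the set of its values.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACHR} M. Allen, G. Cruttwell, K. E. Hare and J.-O. R\"onning, \emph{Dimensions of fractals in the large}, Chaos Solitons Fractals \textbf{31} (2007), 5--13.

\bibitem{Banaji} A. Banaji, \emph{Self-affine sets with distinct lower and upper box dimensions}, preprint, arXiv:2612.11237, 2026.

\bibitem{BHR} B. B\'ar\'any, M. Hochman and A. Rapaport, \emph{Hausdorff dimension of planar self-affine sets and measures}, Invent. Math. \textbf{216} (2019), 601--659.

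\bibitem{BT} M. T. Barlow and S. J. Taylor, \emph{Defining fractal subsets of $\Z^d$}, Proc. London Math. Soc. (3) \textbf{64} (1992), 125--152.

\bibitem{Deng} Q.-R. Deng, \emph{Reverse iterated function system and dimension of discrete fractals}, Bull. Aust. Math. Soc. \textbf{79} (2009), 37--47.

\bibitem{Dube} S. Dube, \emph{Undecidable problems in fractal geometry}, Complex Systems \textbf{7} (1993), 423--444.

\bibitem{HM} M. Hochman and T. Meyerovitch, \emph{A characterization of the entropies of multidimensional shifts of finite type}, Ann. of Math. (2) \textbf{171} (2010), 2011--2038.

\bibitem{HR} M. Hochman and A. Rapaport, \emph{Hausdorff dimension of planar self-affine sets and measures with overlaps}, J. Eur. Math. Soc. \textbf{24} (2022), 2361--2441.

\bibitem{JK} T. Jolivet and J. Kari, \emph{Undecidable properties of self-affine sets and multi-tape automata}, arXiv:1401.0705, 2014.

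\bibitem{Jurga} N. Jurga, \emph{Nonexistence of the box dimension for dynamically invariant sets}, Anal. PDE \textbf{16} (2023), 2385--2399.

\bibitem{Mey} T. Meyerovitch, \emph{Growth-type invariants for $\Z^d$ subshifts of finite type and arithmetical classes of real numbers}, Invent. Math. \textbf{184} (2011), 567--589.

\bibitem{MX1} J. J. Miao and M. Xu, \emph{Reverse iterated function systems: density, dimensions, and $p$-adic extension}, preprint, arXiv:2605.13085, 2026.

\bibitem{MX2} J. J. Miao and M. Xu, \emph{Dimensions of Bedford--McMullen type sets in $\Z^2$}, preprint, arXiv:2609.35181, 2026.

\bibitem{Pat} M. S. Paterson, \emph{Unsolvability in $3\times3$ matrices}, Stud. Appl. Math. \textbf{49} (1970), 105--107.

\bibitem{Post} E. L. Post, \emph{A variant of a recursively unsolvable problem}, Bull. Amer. Math. Soc. \textbf{52} (1946), 264--268.

\bibitem{Str} R. S. Strichartz, \emph{Fractals in the large}, Canad. J. Math. \textbf{50} (1998), 638--657.

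\bibitem{ZW} X. Zheng and K. Weihrauch, \emph{The arithmetical hierarchy of real numbers}, Math. Log. Q. \textbf{47} (2001), 51--65.

\end{thebibliography}

\end{document}
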